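# A short proof of the multiplicative comparison of Segal and Waldhausen K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bohmann and Osorno constructed a categorically enriched multinatural transformation from Segal's K-theory to Waldhausen's. We give a short proof of their theorem and show that the transformation is unique. Every object of Segal's construction is a wedge of objects coming from level zero, and the comparison map forms the same wedge in Waldhausen's construction. Its compatibilities then reduce to level zero, where it is the identity.

## 1. Introduction

Waldhausen [Wa, §1.8] defined a map from Segal's construction [Se] to the $S_\bullet$-construction. The two constructions were later made into multifunctors, by Elmendorf–Mandell [EM] and by Blumberg–Mandell [BM] (see also [Za]). In the notation of Bohmann–Osorno [BO], recalled in §2, they are categorically enriched symmetric multifunctors

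$$N=\overline{(-)}\circ\Lambda,\qquad S=S^{()}_{\bullet,\dots,\bullet}\;:\ \mathbf{Wald}_\vee\longrightarrow \mathcal E_*\text{-Cat}.$$

**Theorem.** *There is exactly one categorically enriched multinatural transformation $\phi\colon N\Rightarrow S$. It is the identity at level zero and Waldhausen's map at level one.*

**What was known.** Existence is the main theorem of [BO] (Theorems 1.1 and 9.1). The proof in [BO, §9] is the only one I know of. The later papers [MM] and [CC] quote [BO]. The ∞-categorical uniqueness theorems of [Ba], [BGT] and [GGN] do not give this strict statement.

That proof defines the arrows of $\phi(c)$, one coordinate at a time, as composites $\pi_2\rho^{-1}\rho\,\iota_1$. It then checks that these fit together and computes the pushouts required by the $S_\bullet$-conditions. It checks naturality on three kinds of generators of $\mathcal E$. Finally it unwinds both multifunctors on multiexact functors and on their transformations.

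**What is new.** We define $\phi$ by the single formula

$$\phi(c)=\bigvee_x x_*c_x,$$

where each $x_*$ is a structure functor out of level zero. A wedge of $S_\bullet$-diagrams is an $S_\bullet$-diagram, so there are no pushouts to compute. One rigidity lemma then gives naturality in $\mathcal E$, multinaturality and uniqueness. The proof uses the action of $N$ and $S$ on multimorphisms only at level zero.

The uniqueness statement appears to be new. It shows in particular that our map is the map of [BO].

Section 2 recalls the definitions, and §3 is the whole proof. Section 4 passes to spectra and treats the separate question of when $\phi$ is an equivalence.

## 2. Definitions

The conventions are those of [BO].

### The source

An object of $\mathbf{Wald}_\vee$ is a small Waldhausen category with chosen coproducts $X\xrightarrow{\iota_1}X\vee Y\xleftarrow{\iota_2}Y$, such that $X\to X\vee *$ and $X\to *\vee X$ are identities. The $k$-ary morphisms are the multiexact functors $F\colon\mathcal C_1\times\dots\times\mathcal C_k\to\mathcal D$, and the cells are all natural transformations. For $k=0$ these are the objects and morphisms of $\mathcal D$. A multiexact functor preserves $*$ and finite coproducts in each variable, which is all we use about it in §3.

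The multifunctor $\Lambda$ sends $\mathcal C$ to the symmetric monoidal category $(\mathcal C,\vee,*)$. It equips $F$ with the isomorphism $\delta=(F\iota_1,F\iota_2)\colon FX\vee FY\to F(X\vee Y)$ in each variable. Each coherence axiom for these data equates two maps out of a coproduct, and holds because they agree on every summand.

### The target

The objects of $\mathcal E$ are tuples $\mathbf m=([m_1],\dots,[m_n])$ with $n\ge0$. A morphism $\mathbf m\to\mathbf m'$ consists of an injection $q\colon\{1,\dots,n\}\to\{1,\dots,n'\}$ and monotone maps $\beta_r\colon[m'_r]\to[m_{q^{-1}r}]$. Here $[m_{q^{-1}r}]$ means $[1]$ if $r$ is not in the image of $q$. Concatenation is written $\odot$.

An $\mathcal E_*$-category is a functor $X$ from $\mathcal E$ to based categories with $X(\mathbf m)=*$ whenever some $m_r=0$. We write $u_*$ for $X(u)$. A $k$-ary morphism $H\colon(X_1,\dots,X_k)\to Y$ is a family of functors

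$$X_1(\mathbf m^1)\times\dots\times X_k(\mathbf m^k)\to Y(\mathbf m^1\odot\dots\odot\mathbf m^k)$$

that is natural on $\mathcal E^k$ and factors through the smash product. A cell is a based modification, that is, a similarly natural family of natural transformations. *Level zero* means the value at empty tuples, written $X_0$, $H_0$, and so on.

### Waldhausen's construction

Let $\operatorname{Ar}[\mathbf m]=\prod_r\operatorname{Ar}[m_r]$. Its objects are $a=(i_1j_1,\dots,i_nj_n)$ with $0\le i_r\le j_r\le m_r$. The category $S\mathcal C(\mathbf m)$ is the full subcategory of functors $A\colon\operatorname{Ar}[\mathbf m]\to\mathcal C$ satisfying the following conditions.

- **(S1)** $A(a)=*$ if some $i_r=j_r$.
- **(S2)** In each coordinate, for $i\le j\le l$, the square on $ij,\ il,\ jj,\ jl$ is a pushout.
- **(S3)** The diagram $A(0j_1,\dots,0j_n)$ is cubically cofibrant. That is, its arrows are cofibrations, and in each unit subcube the colimit of the nonfinal vertices exists and maps to the final vertex by a cofibration.

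The category $\mathcal E$ acts by reindexing. A new coordinate $[1]$ is added by placing $A$ at $01$ and $*$ at $00$ and $11$. Multiexact functors and cells act by postcomposition [BM], [Za].

### Segal's construction

A *box* in $\mathbf m$ is a tuple $B=(B_1,\dots,B_n)$ of subsets $B_r\subseteq\{1,\dots,m_r\}$. Boxes are ordered by inclusion. A *splitting* $B=T\sqcup U$ partitions one coordinate of $B$ and leaves the others unchanged.

An object of $N\mathcal C(\mathbf m)$ is a *system* $c$. It consists of objects $c_B$ and, for every splitting, an isomorphism $\rho_{T,U}\colon c_T\vee c_U\to c_B$. The axioms are as follows, with the canonical rearrangements of wedges suppressed in the last two.

- **(N1)** $c_B=*$ if $B$ has an empty entry, and $\rho_{T,U}=\mathrm{id}$ if $T$ or $U$ has one.
- **(N2)** $\rho_{T,U}=\rho_{U,T}\circ\gamma$, where $\gamma$ is the symmetry.
- **(N3)** If one coordinate is cut into three parts, the two composites $c_T\vee c_U\vee c_V\to c_B$ agree.
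- **(N4)** If two coordinates are each cut into two parts, the two composites from the wedge of the four pieces to $c_B$ agree.

Morphisms are families $f_B$ commuting with the $\rho$'s.

Again $\mathcal E$ acts by reindexing. In one coordinate, $\beta\colon[m']\to[m]$ replaces a subset $B'$ by $\bigcup_{j\in B'}(\beta(j-1),\beta(j)]$, where $(i,j]=\{i+1,\dots,j\}$. A new coordinate is added by placing $c$ at $\{1\}$ and $*$ at $\emptyset$. Multiexact functors and cells act entrywise, and the new structure maps are $F(\rho)\circ\delta$.

At level zero the two constructions coincide. For every $\mathcal C$, multiexact functor $F$ and cell $\mu$,

$$(N\mathcal C)_0=\mathcal C=(S\mathcal C)_0,\qquad (NF)_0=F=(SF)_0,\qquad (N\mu)_0=\mu=(S\mu)_0. \tag{1}$$

## 3. Proof of the theorem

We use the fact that coproducts of diagrams are computed pointwise (cf. [ML, V.3]), in the following form.

> **(★)** Let $G_t\colon J\to\mathcal D$ be a family of functors. Suppose that for each object $j$ we are given a coproduct cocone $(G_t(j)\to A(j))_t$. Then there is exactly one functor $A$ with these objects for which the given maps are natural, and it is the coproduct of the $G_t$.

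Indeed, an arrow $g$ must be sent to $\bigvee_tG_t(g)$, and this defines a functor.

### 3.1. Maps from and to level zero

In this subsection $X$ is either $N\mathcal C$ or $S\mathcal C$. For $a\in\operatorname{Ar}[\mathbf m]$, let $B(a)$ be the box $((i_1,j_1],\dots,(i_n,j_n])$. A *point* is a tuple $x$ with $1\le x_r\le m_r$. We regard it as a box of singletons, and write $x\in B$ if $x_r\in B_r$ for all $r$.

**Elementary objects.** Call an object of $X(\mathbf m)$ *elementary* if it is $u_*Z$ for some $u\colon()\to\mathbf m$ and $Z\in\mathcal C$.

Such a $u$ is a tuple of monotone maps $[m_r]\to[1]$. If one of them is constant, then $u$ factors through a tuple containing $[0]$, so $u_*Z=*$. Otherwise we identify $u$ with the point $x$ at which these maps first take the value $1$.

The system $x_*Z$ has the value $Z$ on boxes containing $x$ and $*$ elsewhere, and its $\rho$'s are identities. The diagram $x_*Z$ has the value $Z$ at those $a$ with $x\in B(a)$ and $*$ elsewhere, with identities between the copies of $Z$.

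**Evaluations.** Define functors $\mathrm{ev}_a\colon X(\mathbf m)\to\mathcal C$ by $\mathrm{ev}_a\,c=c_{B(a)}$ for systems and $\mathrm{ev}_aA=A(a)$ for diagrams.

These have a common description. Put $\mathbf 1^n=([1],\dots,[1])$, and let $e\colon()\to\mathbf 1^n$ have all $\beta_r=\mathrm{id}$. Then $e_*\colon\mathcal C\to X(\mathbf 1^n)$ is an isomorphism. The object $a$ is a tuple of monotone maps $[1]\to[m_r]$, hence a morphism $a\colon\mathbf m\to\mathbf 1^n$. In both cases,

$$\mathrm{ev}_a=e_*^{-1}a_*. \tag{2}$$

Consequently, for $u\colon\mathbf m\to\mathbf m'$ and $b\in\operatorname{Ar}[\mathbf m']$,

$$\mathrm{ev}_b\,u_*\text{ is constant at }*\text{ for both }X,\text{ or is }\mathrm{ev}_a\text{ with the same }a\text{ for both }X. \tag{3}$$

To see this, write $bu=(q,\beta)$. If some $\beta_r$ is constant, then $bu$ factors through a tuple containing $[0]$. Otherwise $\beta_r=\mathrm{id}$ for $r$ outside the image of $q$, so $bu=(q,\mathrm{id})\circ a$ for some $a$. Since $(q,\mathrm{id})\circ e=e$, equation (2) gives $\mathrm{ev}_b\,u_*=\mathrm{ev}_a$.

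### 3.2. Every system is a wedge of elementary ones

The next lemma is a several-variable form of Segal's description of systems in a category with sums [Se, §2].

**Lemma 1.** *For each system $c$ there are morphisms $\eta_x\colon x_*c_x\to c$, indexed by the points $x$ and natural in $c$, whose components at each box form a coproduct cocone.*

*Proof.* For a splitting $B=T\sqcup U$, call $\rho_{T,U}\,\iota_1\colon c_T\to c_B$ the *inclusion*. By (N1), it is the identity if $T=B$. Restricted to the first summand, (N3) says that inclusions in one coordinate compose, and (N4) says that inclusions in different coordinates commute. So the inclusions make $B\mapsto c_B$ a functor on the poset of boxes.

By (N2), the second component of $\rho_{T,U}$ is the inclusion of $c_U$. This has two consequences. First, a family $f_B$ is a morphism of systems exactly when it commutes with inclusions. Second, $c_T\to c_B\leftarrow c_U$ is a coproduct, because $\rho_{T,U}$ is invertible. Splitting repeatedly shows that the inclusions $c_x\to c_B$, for $x\in B$, form a coproduct cocone.

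Define $(\eta_x)_B$ to be the inclusion $c_x\to c_B$ if $x\in B$, and the map $*\to c_B$ otherwise. This family commutes with inclusions and is natural in $c$. The extra summands $*$ do not change the coproduct. ∎

### 3.3. The comparison functor

Let $c\in N\mathcal C(\mathbf m)$. The system $x_*c_x$ and the diagram $x_*c_x$ have the same evaluations. So we may apply (★) to the *diagrams* $x_*c_x$ and the coproduct cocones $(\mathrm{ev}_a\,\eta_x)_x$ of Lemma 1. This defines, without any choices, a diagram

$$\phi(c)=\bigvee_x x_*c_x\qquad\text{with}\qquad\phi(c)(a)=c_{B(a)}.$$

It satisfies (S1) by (N1). It satisfies (S2) and (S3) because each summand does, colimits commute with coproducts, and a finite wedge of cofibrations is a cofibration. The last fact holds because $f\vee g=(f\vee1)(1\vee g)$ is a composite of pushouts of $f$ and $g$.

For a morphism $f$ of systems, put $\phi(f)=\bigvee_xx_*f_x$. By naturality of $\eta$, its component at $a$ is $f_{B(a)}$. We obtain a functor $\phi\colon N\mathcal C(\mathbf m)\to S\mathcal C(\mathbf m)$ with

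$$\mathrm{ev}_a\,\phi=\mathrm{ev}_a,\qquad\phi(u_*Z)=u_*Z\quad\text{for all }u\colon()\to\mathbf m. \tag{4}$$

For the second equation, note that $\phi(*)=*$ by the first. If $c=x_*Z$, then $\eta_x$ is the identity, so the natural map $x_*Z\to\phi(c)$ has identity components.

An arrow of $\phi(c)$ is the identity on the summands common to its source and target, and zero on the others. For $n=1$ this gives the flag $c_1\rightarrowtail c_1\vee c_2\rightarrowtail\cdots$ with the sums specified by $c$ as its terms and quotients. This is Waldhausen's map. For $n=0$, $\phi$ is the identity.

### 3.4. Rigidity

**Lemma 2.** *Let $P,Q\colon N\mathcal C_1(\mathbf m^1)\times\dots\times N\mathcal C_k(\mathbf m^k)\to S\mathcal D(\mathbf m)$ be functors satisfying the following conditions.*

1. *They agree on tuples of elementary objects.*
2. *For each $b\in\operatorname{Ar}[\mathbf m]$, we have $\mathrm{ev}_bP=\mathrm{ev}_bQ=F\circ(\mathrm{ev}_{a^1}\times\dots\times\mathrm{ev}_{a^k})$ for some $a^1,\dots,a^k$ and some $F$ preserving finite coproducts in each variable.*

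*Then $P=Q$.*

*Proof.* Let $c$ be a tuple of systems. Consider all the maps $\eta=(\eta_{x^1},\dots,\eta_{x^k})$ into $c$ given by Lemma 1. The transformations $P\eta$ and $Q\eta$ have the same source by the first condition and the same components by the second. At each $b$ these components form a coproduct cocone, because $F$ preserves coproducts in each variable. So $Pc=Qc$ by the uniqueness in (★). The functors agree on morphisms by the second condition. ∎

**Corollary 3.** *A $k$-ary morphism $H\colon(N\mathcal C_1,\dots,N\mathcal C_k)\to S\mathcal D$ with $H_0$ multiexact is determined by $H_0$. A cell $\theta$ between two such morphisms is determined by $\theta_0$.*

*Proof.* Naturality of $H$ on $\mathcal E^k$, together with (2), gives

$$H(u^1_*Z_1,\dots,u^k_*Z_k)=(u^1\odot\dots\odot u^k)_*H_0(Z_1,\dots,Z_k),$$

$$\mathrm{ev}_{a^1\odot\dots\odot a^k}\circ H=H_0\circ(\mathrm{ev}_{a^1}\times\dots\times\mathrm{ev}_{a^k}).$$

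So Lemma 2 applies to any two morphisms with the same $H_0$. The second formula also holds for $\theta$, and it expresses every component of $\theta$ in terms of $\theta_0$. ∎

### 3.5. Conclusion

**Naturality in $\mathcal E$.** Let $u\colon\mathbf m\to\mathbf m'$. By (4), both $u_*\phi$ and $\phi\,u_*$ send an elementary object $v_*Z$ to $(uv)_*Z$. By (3) and (4), they satisfy the second condition of Lemma 2, with $F$ the identity or constant at $*$. Hence $u_*\phi=\phi\,u_*$. Since $\phi(*)=*$, we have a morphism of $\mathcal E_*$-categories $\phi_{\mathcal C}\colon N\mathcal C\to S\mathcal C$.

**Multinaturality.** For a multiexact $F$ and a cell $\mu$, we must show that

$$\phi_{\mathcal D}\circ NF=SF\circ(\phi_{\mathcal C_1},\dots,\phi_{\mathcal C_k}),\qquad\phi_{\mathcal D}\circ N\mu=S\mu\circ(\phi_{\mathcal C_1},\dots,\phi_{\mathcal C_k}).$$

At level zero these read $F=F$ and $\mu=\mu$, by (1). So they hold by Corollary 3.

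**Uniqueness.** Let $\psi\colon N\Rightarrow S$ be any enriched multinatural transformation. Its compatibility with $0$-ary morphisms and cells says that $(\psi_{\mathcal C})_0$ fixes all objects and morphisms of $\mathcal C$. So $\psi_{\mathcal C}=\phi_{\mathcal C}$ by Corollary 3.

This proves the theorem. ∎

**Remark.** The fact that $N$ is a multifunctor, which the statement presupposes, can also be read off from the proof of Lemma 1. That proof makes each system a functor on boxes which sends splittings to coproducts and boxes with an empty entry to $*$. Conversely, such a functor is a system, since (N1)–(N4) hold on each summand. In this description, multiexact functors and cells act by postcomposition. That action commutes with reindexing and respects identities, composition and permutations.

## 4. Spectra and equivalences

### Passage to spectra

An $\mathcal E_*$-category $X$ has an associated symmetric spectrum, whose $n$th space is the diagonal of the nerve of $X|_{(\Delta^{\mathrm{op}})^n}$. This is the last stage in the definition of both K-theory multifunctors [EM, §7], [BM]. Composing $\phi$ with it gives a simplicially enriched multinatural transformation with values in symmetric spectra.

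The components of $\phi(f)$ are components of $f$. So $\phi$ restricts to the subcategories of componentwise weak equivalences, $wN\mathcal C=\overline{w\Lambda\mathcal C}$ and $wS\mathcal C$. This gives a multinatural transformation

$$K\phi\colon K^{\mathrm{Seg}}(w\Lambda\mathcal C)\longrightarrow K^{\mathrm{Wald}}(\mathcal C),$$

enriched with respect to those cells that are natural weak equivalences. In particular, it is a map of rings, modules, operad algebras or spectral categories whenever the input has that structure.

### When the map is an equivalence

Both spectra have connected spaces in positive levels and are $\Omega$-spectra from level one on [Se, §1], [Wa, §1.5]. Hence, as in [BO, §10], $K\phi$ is a stable equivalence exactly when its first level is a weak equivalence. That level is Waldhausen's classical map, so every criterion for that map applies.

For completeness we prove one such criterion. Compare [MM, Proposition 2.16], whose argument is credited there to Badzioch and Dorabiała.

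**Proposition 4.** *Suppose each cofibration sequence $X\rightarrowtail Y\to Y/X$ in $\mathcal C$ has a weak equivalence $X\vee Y/X\to Y$ under $X$, natural for weak equivalences of such sequences. Then $K\phi$ is a stable equivalence.*

*Proof.* The category $wS\mathcal C([m])$ is equivalent to the category $\mathcal F_m$ of flags $A_1\rightarrowtail\dots\rightarrowtail A_m$ and their weak equivalences. For $m\ge2$, let $h\colon\mathcal F_m\to\mathcal F_{m-1}\times w\mathcal C$ split off $A_m/A_{m-1}$. Let $g$ go the other way, appending $A_{m-1}\vee Z$ to a flag. Then $hg\cong\mathrm{id}$, and the hypothesis gives a natural transformation $gh\to\mathrm{id}$.

By induction, the functor $wS\mathcal C([m])\to(w\mathcal C)^m$ taking successive quotients is a homotopy equivalence. Its composite with $\phi$ is $c\mapsto(c_x)_x$. This is an equivalence of categories by Lemma 1, the Remark and the gluing axiom. So the first level of $K\phi$ is a weak equivalence in each simplicial degree, and hence after realization. ∎

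Theorem 10.2 of [BO] states the equivalence under the sole hypothesis of split cofibrations, by appeal to [Wa, §1.8]. Waldhausen's result has further hypotheses, and the following example shows that some further hypothesis is needed. It does not affect the main theorem.

**Example 5.** *There is a Waldhausen category in which every cofibration sequence is isomorphic to one of the form $X\to X\vee Y\to Y$, but $K\phi$ is not an equivalence.*

Let $\mathcal C$ be the opposite of a skeleton of the category of finite pointed sets of odd cardinality. The wedge in $\mathcal C$ is the cartesian product of sets. Let the weak equivalences be the isomorphisms. Let the cofibrations be opposite to the maps whose fibres all have the same size.

These maps include the isomorphisms and the maps to a point. They are closed under composition and base change, and the base changes have odd cardinality. So $\mathcal C$ is a Waldhausen category. Identifying every fibre with the fibre over the basepoint shows that each such map is isomorphic to a product projection. So every cofibration sequence splits.

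Take $X=Y=\{0,1,2\}$, based at $0$. Let $\tau$ be the transposition of $(1,0)$ and $(1,1)$ in $X\times Y$. It defines a class $[\tau]\in H_1|w\mathcal C|$. For either spectrum, the $1$-simplices of its first space $K(1)$ give a map $j\colon|w\mathcal C|\to\Omega K(1)$, and $K\phi$ is compatible with these two maps.

*On Segal's side*, the group completion theorem [Se, §4], [MS] identifies $j_*$ with the localization of the ring $H_*|w\mathcal C|$ at $\pi_0|w\mathcal C|$. So $j_*[\tau]=0$ would force $[\tau\times\mathrm{id}_W]=0$ in $H_1\operatorname{Aut}(X\times Y\times W)$ for some $W$. But $\tau\times\mathrm{id}_W$ has sign $(-1)^{|W|}=-1$. Hence $j_*[\tau]\ne0$.

*On Waldhausen's side*, $\tau$ commutes with the projection to $X$ and fixes the fibre $\{0\}\times Y$. So it is an automorphism of the sequence $X\rightarrowtail X\vee Y\to Y$ that is the identity on both ends. The canonical map $|wS\mathcal C([2])|\times\Delta^2\to K(1)$ gives a homotopy from $jd_1$ to the loop product of $jd_2$ and $jd_0$. It carries the loop $j\tau$ to a constant loop. Hence $j_*[\tau]=0$.

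Thus $K\phi$ is not injective on $H_1\Omega K(1)$, and it is not an equivalence. ∎
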